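# A short proof of the Alvares–Le Meur–Marcos theorem on strong global dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvares, Le Meur and Marcos proved that a piecewise hereditary algebra of strong global dimension $d\ge2$, viewed in its derived category, lies in $d-1$ consecutive shifts of a hereditary heart. Their proof uses Happel's classification of hereditary categories and a case analysis of Auslander–Reiten components. We define the required heart by one formula and verify it with three elementary lemmas on complexes. The proof works over any field. It also gives their theorem on tilting mutations, and the theorem of Happel and Zacharia that an algebra of finite strong global dimension is piecewise hereditary.

## 1. Introduction

Let $A$ be a finite-dimensional algebra over a field $k$, and let $\mathcal K=K^b(\operatorname{proj}A)$. The *length* of a nonzero object of $\mathcal K$ is the difference between the highest and lowest degrees in which its minimal complex is nonzero. The *strong global dimension* $\operatorname{s.gl.dim}A$ is the supremum of the lengths of the indecomposable objects.

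A *hereditary heart* in a triangulated category $\mathcal T$ is a full additive subcategory $\mathcal H$ which is hereditary abelian and whose inclusion extends to a triangle equivalence $D^b(\mathcal H)\simeq\mathcal T$. In [ALM] this is called a hereditary abelian generating subcategory. We write $\mathcal H^{[0,\ell]}$ for the additive closure $\bigvee_{i=0}^{\ell}\mathcal H[i]$.

In Theorems 1 and 2, $\mathcal T$ is a Hom-finite $k$-linear triangulated category which is triangle equivalent to the bounded derived category of a hereditary abelian category. An object $T$ is *tilting* if $\operatorname{Hom}(T,T[i])=0$ for $i\ne0$ and $T$ generates $\mathcal T$ as a thick subcategory. We then put $d(T)=\operatorname{s.gl.dim}\operatorname{End}(T)^{\rm op}$.

**Theorem 1** ([ALM, Theorem 1], for $k$ algebraically closed). *Let $T\in\mathcal T$ be tilting, with $\operatorname{End}(T)^{\rm op}$ not hereditary. There exist a hereditary heart $\mathcal H$ and an integer $\ell\ge0$ with $T\in\mathcal H^{[0,\ell]}$. Moreover:*

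1. *$d(T)\le\ell+2$ for every such pair $(\mathcal H,\ell)$;*
2. *$d(T)=\ell+2$ for some such pair.*

Suppose that $T=T_1\oplus T_2$ is tilting and $\operatorname{Hom}(T_2,T_1)=0$. Complete a minimal right $\operatorname{add}T_1$-approximation $M\to T_2$ to a triangle
$$T_2'\to M\to T_2\to T_2'[1].\tag{1}$$
The object $T'=T_1\oplus T_2'$ is called a *tilting mutation* of $T$.

**Theorem 2** ([ALM, Theorem 2], for $k$ algebraically closed). *Let $T$ be as in Theorem 1. Consider sequences $T^{(0)},\dots,T^{(\ell)}=T$ of tilting objects in which $\operatorname{End}(T^{(0)})^{\rm op}$ is quasi-tilted and consecutive terms are related by a tilting mutation, in either direction. Every such sequence satisfies $d(T)\le\ell+2$. There is one in which $d(T^{(i)})=i+2$ for all $i$ and each $T^{(i-1)}$ is a tilting mutation of $T^{(i)}$.*

The direction of mutation in the last sentence is the one proved in [ALM, §6.2]. The statement there interchanges the two indices; the appendix shows that this cannot be taken literally.

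### Previous results

Happel and Zacharia [HZ] proved that $A$ is piecewise hereditary if and only if $\operatorname{s.gl.dim}A<\infty$. They also proved that strong global dimension $2$ characterises the non-hereditary quasi-tilted algebras. Theorems 1 and 2 are the sharp quantitative forms of these results.

The only proof of Theorems 1 and 2 known to me is that of [ALM]. It starts from Happel's classification [H] and treats transjective components, tubes and $\mathbb ZA_\infty$ components separately. It uses Serre duality, results on morphisms in wild hereditary categories, the structure of weighted projective lines, several inductions on mutations, and the second result of [HZ] just quoted.

### What is new

The proof below uses none of these tools and does not distinguish between types of algebras. It establishes the following explicit statement.

Write $X\rightsquigarrow Y$ to mean $\operatorname{Hom}(X,Y)\ne0$. A chain $X\rightsquigarrow Y\rightsquigarrow Z$ asserts nothing about composites. For an indecomposable $W\in\mathcal K$, put
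$$\deg W=\sup\{\,n\in\mathbb Z : A[n]\rightsquigarrow N\rightsquigarrow W\text{ for some indecomposable }N\,\}.$$

**Theorem 3.** *Let $A$ be any non-hereditary finite-dimensional algebra over any field. Let $w$ be the maximum of $\deg P$ over the indecomposable projective modules $P$. Then*
$$\operatorname{s.gl.dim}A=w+2\qquad\text{in }\mathbb N\cup\{\infty\}.$$
*If this number is finite, the finite direct sums of indecomposables $W$ with $\deg W=0$ form a hereditary heart $\mathcal H$ in $\mathcal K$, and $A\in\mathcal H^{[0,w]}$.*

### Sources of the ideas

Building a hereditary heart from paths of nonzero maps is Ringel's idea; see [CR] and [Hu, §6]. Shortening such paths is also a known technique. It is used in [HZ], and van Roosmalen [vR, Theorem 5.1] reduces paths in Ext-finite hereditary categories to length two.

The proof of Lemma 6 adapts a minimal-length argument from the theory of quasi-tilted algebras [HRS]. Its triangle (6) is an analogue of the exact sequence in [HR, Lemma 4.1]. Lengthening a complex by one projective, as in Lemma 5, appears in work of Chaio, González Chaio and Pratti; see [CGG, Definition 2.5 and Remark 2.6].

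I claim no priority for the individual lemmas, all of which are proved here. The new point is that they combine, through the function $\deg$, to give the optimal heart directly.

## 2. Conventions and standard facts

Complexes are indexed homologically. Thus $A[n]$ is concentrated in degree $n$ and $\operatorname{Hom}(A[n],X)=H_n(X)$.

A complex of projectives is *minimal* if its differentials are radical maps. Every bounded complex of finitely generated projectives is the direct sum of a minimal complex and complexes of the form $P\xrightarrow{1}P$. A minimal complex is indecomposable in $\mathcal K$ exactly when it is indecomposable as a complex. The category $\mathcal K$ is Krull–Schmidt.

Let $X\neq0$ be minimal, with lowest degree $a$ and highest degree $b$. The identities of $X_a$ and $X_b$ give chain maps $X_a[a]\to X$ and $X\to X_b[b]$. By minimality, neither is null-homotopic. Hence
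$$a=\min\{n:A[n]\rightsquigarrow X\},\qquad b=\max\{n:X\rightsquigarrow A[n]\}.\tag{2}$$

We also have
$$\operatorname{gl.dim}A\le\operatorname{s.gl.dim}A,\tag{3}$$
because every initial segment $P_m\to\dots\to P_0$ of the minimal resolution of a simple module is indecomposable. Otherwise, as $P_0$ is indecomposable, it would have a nonzero summand vanishing in degree $0$. The lowest term of that summand would be a nonzero direct summand of some $P_i$ contained in $\operatorname{rad}P_i$, which is impossible.

We quote two formal results. Neither concerns strong global dimension.

**(F1) The tilting equivalence** [KV, K]. *If $T$ is a tilting object of $\mathcal T$ and $A=\operatorname{End}(T)^{\rm op}$, there is a triangle equivalence $\mathcal T\simeq K^b(\operatorname{proj}A)$ sending $T$ to $A$.*

**(F2) Recognition of hereditary hearts** ([CR, Theorem 2.3 and §3.1], [Hu, Corollary 1.2]). *Let $\mathcal H$ be a full additive subcategory of $\mathcal K$. Suppose that every object is a finite direct sum of shifts of objects of $\mathcal H$, and that $\operatorname{Hom}(\mathcal H,\mathcal H[n])=0$ for $n<0$. Then $\mathcal H$ is a hereditary heart.*

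The hypotheses of (F2) say that $\mathcal H$ is the heart of a bounded t-structure whose truncation triangles split. The equivalence is the realisation functor of this t-structure.

Finally, if $\mathcal H$ is a hereditary heart, then every indecomposable lies in some $\mathcal H[n]$, and $\operatorname{Hom}(\mathcal H,\mathcal H[n])=0$ for $n\ne0,1$. The long exact cohomology sequence shows that $\mathcal H^{[0,\ell]}$ is closed under extensions.

## 3. Three lemmas

The first lemma is the easy upper bound, proved as in [ALM].

**Lemma 4.** *If $\mathcal H$ is a hereditary heart in $\mathcal K$ and $A\in\mathcal H^{[0,\ell]}$, then $\operatorname{s.gl.dim}A\le\ell+2$.*

*Proof.* Let $X$ be indecomposable, shifted so that $X\in\mathcal H$. With $a,b$ as in (2), we have $A[a]\rightsquigarrow X\rightsquigarrow A[b]$. The first relation forces $a+\ell\ge-1$, and the second forces $b\le1$. So $b-a\le\ell+2$. ∎

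**Lemma 5.** *If $N$ is indecomposable, $n\ge1$ and $A[n]\rightsquigarrow N\rightsquigarrow A$, then $\operatorname{s.gl.dim}A\ge n+2$.*

*Proof.* Take $N$ minimal. The hypotheses imply $N_n\ne0$ and $N_0\ne0$. We lengthen $N$ where necessary.

* If $N$ vanishes above degree $n$, use $H_n(N)\ne0$ to choose an indecomposable projective $P$ and a nonzero map $P\to N_n$ with image in the cycles. Adjoin $P$ in degree $n+1$.
* If $N$ vanishes below degree $0$, use $N\rightsquigarrow A$ to choose an indecomposable projective $Q$ and a nonzero map $N_0\to Q$ vanishing on the boundaries. Adjoin $Q$ in degree $-1$.

Since $n\ge1$, the two new maps are not consecutive, so the result is a complex.

Each step preserves indecomposability as a complex. Indeed, a decomposition of the new complex restricts to one of the old complex, so one summand is concentrated in the new degree. If this summand were nonzero, it would be all of $P$ (or $Q$), and the new differential would be zero.

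The final complex is indecomposable, and it has nonzero terms in degrees $\ge n+1$ and $\le-1$. It therefore has no contractible summand. So it is minimal, of length at least $n+2$. ∎

**Lemma 6.** *Suppose that $X\rightsquigarrow Y\rightsquigarrow Z\rightsquigarrow W$ in $\mathcal K$, with $Y$ and $Z$ indecomposable. Then there is an indecomposable $N$ with*
$$X\rightsquigarrow N\rightsquigarrow W\qquad\text{or}\qquad X[1]\rightsquigarrow N\rightsquigarrow W.$$

*Proof.* Put $|E|=\sum_i\dim_kH_i(E)$. This size is positive on nonzero objects of $\mathcal K$, additive on direct sums and subadditive on triangles. Keeping $X$ and $W$ fixed, choose $Y,Z$ as in the hypothesis with $|Y|+|Z|$ minimal.

Suppose that the conclusion fails. Then every indecomposable $N$ satisfies
$$X\rightsquigarrow N\quad\Longrightarrow\quad\operatorname{Hom}(N,W)=0=\operatorname{Hom}(N[1],W).\tag{4}$$
Applying this to $Y$, $Z$ and $Z[-1]$ gives
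$$\operatorname{Hom}(Y,W)=\operatorname{Hom}(Y[1],W)=0,\qquad\operatorname{Hom}(X,Z)=\operatorname{Hom}(X,Z[-1])=0.\tag{5}$$

Complete a nonzero map $g:Y\to Z$ to a triangle $C\to Y\xrightarrow{g}Z\to C[1]$. By (4), we can sort the indecomposable summands of $C$ so that
$$C=C_1\oplus C_2,\qquad\operatorname{Hom}(C_1[1],W)=0,\qquad\operatorname{Hom}(X,C_2)=0.$$
Represent $Z$ as the mapping cone of $C_1\oplus C_2\to Y$, with $g$ the inclusion. Let $E_i\subseteq Z$ be the mapping cone of $C_i\to Y$. These subcomplexes satisfy $E_1\cap E_2=Y$ and $E_1+E_2=Z$. We obtain a degreewise split exact sequence, and hence a triangle
$$Y\to E_1\oplus E_2\to Z\to Y[1].\tag{6}$$

Since $g$ factors through $E_1$, the object $E_1$ is nonzero in $\mathcal K$. Since $E_1/Y=C_1[1]$ and $Z/E_1=C_2[1]$, there are triangles
$$Y\to E_1\to C_1[1]\to Y[1],\qquad C_2\to E_1\to Z\to C_2[1].$$
Together with (5), they give $\operatorname{Hom}(E_1,W)=0$ and $\operatorname{Hom}(X,E_1)=0$.

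On the other hand, (5) and (6) give injections
$$\operatorname{Hom}(X,Y)\hookrightarrow\operatorname{Hom}(X,E_1\oplus E_2),\qquad\operatorname{Hom}(Z,W)\hookrightarrow\operatorname{Hom}(E_1\oplus E_2,W).$$
So $E_2$ has indecomposable summands $Y'$ and $Z'$ with $X\rightsquigarrow Y'$ and $Z'\rightsquigarrow W$. By (4) they are not isomorphic. Therefore
$$|Y'|+|Z'|\le|E_2|<|E_1\oplus E_2|\le|Y|+|Z|.\tag{7}$$

We claim that $Y'\rightsquigarrow Z$. If not, (6) shows that the split inclusion $Y'\to E_1\oplus E_2$ factors through $Y$. Then $Y'\cong Y$, because $Y$ is indecomposable, and this contradicts $Y\rightsquigarrow Z$. Dually, $Y\rightsquigarrow Z'$. Thus
$$X\rightsquigarrow Y'\rightsquigarrow Z\rightsquigarrow W\qquad\text{and}\qquad X\rightsquigarrow Y\rightsquigarrow Z'\rightsquigarrow W.$$
Minimality gives $|Y'|\ge|Y|$ and $|Z'|\ge|Z|$, contradicting (7). ∎

## 4. Proofs of Theorems 3 and 1

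*Proof of Theorem 3.* The set defining $\deg W$ is nonempty: take $N=W$ and use (2). So $\deg W\in\mathbb Z\cup\{\infty\}$. For indecomposables $Z$ and $W$ we have
$$\deg(W[1])=\deg W+1,\qquad Z\rightsquigarrow W\ \Longrightarrow\ \deg Z\le\deg W.\tag{8}$$
The equality is clear from the definition. The implication is Lemma 6, applied to each chain $A[n]\rightsquigarrow Y\rightsquigarrow Z\rightsquigarrow W$.

Put $d=\operatorname{s.gl.dim}A$. Since $A$ is not hereditary, (3) gives $d\ge2$. Every indecomposable projective $P$ then satisfies
$$0\le\deg P\le d-2.$$
The first inequality holds because $A\rightsquigarrow P\rightsquigarrow P$. The second follows from Lemma 5 and $d\ge2$. Thus $w+2\le d$, which settles the case $w=\infty$.

Suppose that $w<\infty$. By (2), every indecomposable $W$ has a nonzero map to a shift of an indecomposable projective. So $\deg W$ is finite by (8).

Let $\mathcal H$ consist of the finite direct sums of indecomposables $W$ with $\deg W=0$. By (8), every indecomposable $W$ lies in $\mathcal H[\deg W]$, and $\operatorname{Hom}(\mathcal H,\mathcal H[n])=0$ for $n<0$. By (F2), $\mathcal H$ is a hereditary heart. Since $0\le\deg P\le w$ for all $P$, we have $A\in\mathcal H^{[0,w]}$. Lemma 4 now gives $d\le w+2$. ∎

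*Proof of Theorem 1.* By (F1) we may identify $(\mathcal T,T)$ with $(\mathcal K,A)$. By hypothesis $\mathcal T$ has a hereditary heart, and a suitable shift $\mathcal H$ of it satisfies $T\in\mathcal H^{[0,\ell]}$ for some $\ell\ge0$. Assertion 1 is Lemma 4. In particular $d(T)$ is finite, so Theorem 3 gives assertion 2 with $\ell=w$. ∎

## 5. Proof of Theorem 2

Let $T'$ be a tilting mutation of an arbitrary tilting object $T$, with triangle (1).

**The object $T'$ is tilting.** This is known ([AI], [ALM, §3.1]), and we include the short check. By (1), $T'$ generates $\mathcal T$. Let $i\ne0$. The approximation property gives $\operatorname{Hom}(T_1,T_2'[i])=0$. Since $\operatorname{Hom}(T_2,T_1[j])=0$ for all $j$, the triangle also gives
$$\operatorname{Hom}(T_2',T_1[i])\cong\operatorname{Hom}(M,T_1[i])=0,$$
$$\operatorname{Hom}(T_2,T_2'[i+1])\cong\operatorname{Hom}(T_2,T_2[i])=0.$$
Hence both outer terms of the exact sequence
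$$\operatorname{Hom}(M,T_2'[i])\to\operatorname{Hom}(T_2',T_2'[i])\to\operatorname{Hom}(T_2,T_2'[i+1])$$
vanish, and so does the middle term.

**A mutation changes $d$ by at most one.** For an indecomposable $X$, put
$$a_T(X)=\min\{n:T[n]\rightsquigarrow X\},\qquad b_T(X)=\max\{n:X\rightsquigarrow T[n]\}.$$
By (F1) and (2), $d(T)=\sup_X\,(b_T(X)-a_T(X))$. By (1), $T'$ is an extension of objects from $\operatorname{add}T$ and $\operatorname{add}T[-1]$. Likewise $T$ is an extension of objects from $\operatorname{add}T'$ and $\operatorname{add}T'[1]$. The long exact Hom sequences therefore give
$$a_{T'}(X)-a_T(X)\in\{0,1\},\qquad b_{T'}(X)-b_T(X)\in\{0,1\}.\tag{9}$$
So $|d(T)-d(T')|\le1$.

A quasi-tilted algebra is by definition $\operatorname{End}(U)^{\rm op}$ for a tilting object $U$ lying in a hereditary heart. By Lemma 4, its strong global dimension is at most $2$. Hence $d(T)\le\ell+2$ for every sequence as in the theorem.

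**The optimal sequence.** By Theorem 1, choose $\mathcal H$ with $T\in\mathcal H^{[0,\ell]}$ and $d(T)=\ell+2$. Put $T^{(\ell)}=T$. Given $T^{(i)}\in\mathcal H^{[0,i]}$ with $i\ge1$, write
$$T^{(i)}=T_1\oplus T_2,\qquad T_1\in\mathcal H^{[0,i-1]},\quad T_2\in\mathcal H[i].$$
Then $\operatorname{Hom}(T_2,T_1)=0$. Let $T^{(i-1)}$ be the corresponding mutation. The object $T_2'$ is an extension of $M$ by $T_2[-1]$, and both lie in $\mathcal H^{[0,i-1]}$. So $T^{(i-1)}\in\mathcal H^{[0,i-1]}$.

The process ends with $T^{(0)}\in\mathcal H$, so $\operatorname{End}(T^{(0)})^{\rm op}$ is quasi-tilted. The bound for a single mutation and Lemma 4 give
$$i+2=d(T)-(\ell-i)\le d(T^{(i)})\le i+2.\qquad∎$$

**Remarks.**

(a) The heart of Theorem 3 is Hom-finite, is closed under direct summands, and contains the tilting object $T^{(0)}$. It therefore meets all the standing assumptions on hereditary categories in [ALM].

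(b) Suppose that $A$ is not hereditary and $\operatorname{s.gl.dim}A<\infty$. Then $\mathcal K\simeq D^b(\operatorname{mod}A)$ by (3), so Theorem 3 shows that $A$ is piecewise hereditary. If $\operatorname{s.gl.dim}A=2$, then $A\in\mathcal H$, so $A$ is quasi-tilted. This recovers the difficult implications of both results of [HZ] quoted in the introduction.

## Appendix. The direction of mutation

Nothing above depends on this appendix. Read literally, with the one-sided definition (1), the statement of [ALM, Theorem 2] would make every tilting object with $d=3$ a mutation *of* one with $d=2$. The following example shows that this fails.

Let $A$ have indecomposable projectives $P_1,\dots,P_7$, with maps generated by the arrows
$$P_1\to P_2\to P_3\to P_4\to P_5,\qquad P_7\to P_6\to P_4.$$
The relations are that every composite of two arrows is zero, except $P_3\to P_4\to P_5$. This is a gentle algebra whose quiver is a tree. By [BM], its indecomposable complexes are, up to shift, the string complexes of the reduced walks in the tree. The three maximal walks give complexes of length $3$, and their subwalks give no longer ones. So $\operatorname{s.gl.dim}A=3$, and $A$ is piecewise hereditary.

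Suppose that $A=T'=T_1\oplus T_2'$ is a mutation of some $T$ with $d(T)\le2$. Let $X$ be either of the complexes
$$P_1\to P_2\to P_3\to P_4,\qquad P_7\to P_6\to P_4\to P_5,$$
placed in degrees $3,\dots,0$. By (9), we must have $a_T(X)=0$ and $b_T(X)=2$.

The second equality gives $X_3\notin\operatorname{add}T_1$. The first gives $\operatorname{Hom}(T_2[-1],X)=0$, so every map $T_2'\to X$ factors through $M$. Hence the inclusion $X_0\to X$ factors through $\operatorname{add}T_1$, and minimality of $X$ gives $X_0\in\operatorname{add}T_1$. Thus $P_4,P_5\in\operatorname{add}T_1$ and $P_7\notin\operatorname{add}T_1$.

Whether or not $P_6\in\operatorname{add}T_1$, the second complex therefore contains consecutive arrows $P\xrightarrow{\alpha}Q\xrightarrow{\beta}R$ with $P\notin\operatorname{add}T_1$ and $Q,R\in\operatorname{add}T_1$. Extend $\alpha$ by zero to $T_2'$. The map $\operatorname{Hom}(M,T_1)\to\operatorname{Hom}(T_2',T_1)$ is bijective, so this extension factors through some $h:M\to Q$, and $\beta\alpha=0$ implies $\beta h=0$. The map $P\to M$ is radical and $\alpha$ is an arrow, so $h$ is a split epimorphism. Hence $\beta=0$, a contradiction.
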